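\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
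\newcommand{\cO}{\mathcal O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\llp}{(\!(}
\newcommand{\rrp}{)\!)}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vector bundles on non-archimedean affine varieties]{Failure of GAGA for vector bundles on affine varieties over non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a smooth affine variety over a non-archimedean field.
We show that the analytification map on isomorphism classes of vector bundles on $U$ need not be injective and need not be surjective, already for surfaces.
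Over every non-archimedean field, we give a sum of three line bundles on an affine surface whose second Chern class has infinite order, but whose analytification is trivial.
Over $\bbC\llp t\rrp$, we prove that every smooth affine variety of dimension at least two with positive geometric genus carries non-algebraic analytic vector bundles.
The first result comes from a transcendental closed analytic curve of genus zero.
The second comes from an approximate form of Abel's theorem on affinoid curves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statements of main results}

Here is an informal overview; the exact statements come afterwards.

On a proper variety over a non-archimedean field, algebraic and analytic vector bundles are the same \cite{Kopf}.
Several comparison theorems survive without properness.
Analytic vector bundles on affine space are trivial \cite{Lut77}.
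In characteristic zero, finite \'etale analytic covers of a variety are algebraic \cite{Lut93}.
An algebraic group with Stein analytification is affine \cite{Mac}, a statement which is false over $\bbC$; see also \cite{MP}.
One may therefore hope that vector bundles on an affine variety obey a comparison theorem as well.
Over $\bbC$ this is ruled out by Grauert's theorem \cite{Gra}, which classifies holomorphic bundles on a Stein space by topology alone.
That argument is not available over a non-archimedean field.

We show that the comparison fails in both directions, because of zero-cycles.
An affine surface may contain transcendental closed analytic curves, and these create new relations among points.
An affine variety also contains infinite discrete sets of points, and these create new classes.

\medskip
Let $K$ be a non-archimedean field and $U$ a smooth affine $K$-variety.
Write $\Vect(\cdot)$ for the set of isomorphism classes of vector bundles, and $K_0(\cdot)$ for their Grothendieck group.

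\begin{question}\label{q:main}
Is the map $\Vect(U)\to\Vect(U^\an)$ injective? Is it surjective?
\end{question}

\begin{construction}\label{const:surface}
Fix $q\in K$ with $0<\abs q<1$.
Let $E$ be the Tate curve, with uniformization $\pi\colon\Gm^\an\to\Gm^\an/q^\bbZ=E^\an$.
Let
\[U_q\coloneqq\{(u,v)\in E\times E \mid u\neq0,\ v\neq 0,\ v-u\neq\pi(-1)\}.\]
This is the complement of a divisor in $(E\setminus 0)^2$, so it is a smooth affine surface.
Let $a\in K\setminus\{0,1\}$ be such that none of $a$, $1-a$, $1-a^{-1}$ lies in $q^\bbZ$.
Then $P_a\coloneqq(\pi(a),\pi(1-a))$ is a point of $U_q$.
Let $D_1=\{u=\pi(a)\}$ and $D_2=\{v=\pi(1-a)\}$ be the two coordinate curves in $U_q$ through $P_a$, and put
\[V_a\coloneqq\cO(D_1)\oplus\cO(D_2)\oplus\cO(-D_1-D_2).\]
\end{construction}

\begin{theorem}[Failure of injectivity]\label{thm:injectivity}
Let $K$ be any non-archimedean field, of any characteristic.
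\begin{enumerate}
\item For every $a$ as in Construction \ref{const:surface}, the bundle $V_a^\an$ on $U_q^\an$ is trivial.
\item For all but countably many $a$, the class $c_2(V_a)\in\CH^2(U_q)$ has infinite order.
In particular, $V_a$ is not stably trivial.
\end{enumerate}
\end{theorem}

Since $K$ is uncountable, there are values of $a$ for which both statements apply.

\begin{theorem}[Failure of surjectivity]\label{thm:surjectivity}
Let $K$ be $\bbC\llp t\rrp$, or more generally a complete field between $\bbC\llp t\rrp$ and the Hahn series field $\bbC\llp t^\bbR\rrp$.
Let $U$ be a smooth geometrically connected affine $K$-variety of dimension $n\ge2$.
Assume that a smooth projective compactification of $U$ has a nonzero regular $n$-form.
\begin{enumerate}
\item The cokernel of $K_0(U)_\bbQ\to K_0(U^\an)_\bbQ$ has uncountable dimension.
In particular, some vector bundle on $U^\an$ is not algebraic, even stably.
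\item If $n=2$, there is such a bundle of rank two with trivial determinant.
\end{enumerate}
\end{theorem}

So both parts of Question \ref{q:main} have a negative answer.
Over $\bbC\llp t\rrp$, the single surface $U_q$ is a counterexample to both.

\begin{remark}
The curve used for Theorem \ref{thm:injectivity} is the non-archimedean version of the Steinberg curve of Esnault and Levine \cite{EL}.
They used it to find non-torsion zero-cycles on products of complex elliptic curves which are invisible to certain analytic cohomology theories.
Here we show that it is finite over $U_q^\an$, and deduce an isomorphism of vector bundles.
Statement (2) follows from Bloch's decomposition of the diagonal \cite{Blo}.

The closest predecessor of Theorem \ref{thm:surjectivity} is an example of Bloch, Esnault and Kerz \cite[Appendix B]{BEK}.
For a constant family $X$ of abelian surfaces over a power series ring, they show that $K_0(X)\to\varprojlim_m K_0(X/t^m)$ need not be surjective.
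That example concerns compatible systems of classes on a proper formal scheme, where every actual vector bundle is algebraic.
Our invariant is the one of Mumford \cite{Mum} and Roitman \cite{Roi}, evaluated on continuous derivations only.
For other work on analytic vector bundles and continuous $K$-theory, see \cite{Sig,KST,DYZ}.
We know of no earlier answer to either part of Question \ref{q:main}.
\end{remark}

\begin{remark}
Theorem \ref{thm:injectivity} applies to $\bbQ_p$, $\bbC_p$ and $\mathbb F_p\llp t\rrp$.
The proof of Theorem \ref{thm:surjectivity} needs infinitely many independent continuous derivations of the ground field.
It does not decide surjectivity over these three fields.
\end{remark}

\subsection{Abel's theorem on affinoids}

Let $\omega$ be the $n$-form in Theorem \ref{thm:surjectivity}.
A derivation $\delta$ of the ground field moves a point $P$ in a tangent direction $\delta P$, and we put
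\[\rho(P)=\omega(\delta_1P,\dots,\delta_nP).\]
If the derivations are bounded, then $\rho(P)$ tends to $0$ as $P$ leaves every affinoid in $U^\an$.
So $\rho$ can be summed over an infinite discrete set.
The main step, Proposition \ref{prop:abel}, says that $\rho$ is small on every zero-cycle which is rationally trivial in a large affinoid.
The bound does not depend on the curves that give the rational equivalence.
As a multilinear form in the $\delta_i$, the invariant of a finite cycle has finite rank, whereas that of a general infinite cycle does not.

\subsection{Outline of the paper}

Section \ref{sec:stein} collects general position arguments on Stein spaces.
Section \ref{sec:steinberg} proves Theorem \ref{thm:injectivity}.
Section \ref{sec:abel} proves the estimate for $\rho$, and Section \ref{sec:nonalgebraic} deduces Theorem \ref{thm:surjectivity} from it.

\medskip
\paragraph{\bfseries Conventions}
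A non-archimedean field is complete and non-trivially valued.
Analytic spaces are strictly analytic Berkovich spaces \cite{Ber}.
A rigid point is a point whose residue field is finite over the ground field.
Vector bundles have constant finite rank.

\section{Coherent sheaves on Stein spaces}\label{sec:stein}

In this section, we adapt arguments of Forster \cite{For} and Bass \cite{Bass} on numbers of generators and on cancellation.
They let us pass between coherent sheaves, classes in $K_0$, and vector bundles.

Let $U\subset\bbA^N_K$ be a smooth connected closed subvariety of dimension $n$, and let $Y\coloneqq U^\an$.
Intersecting with closed polydisks, we exhaust $Y$ by affinoids $Y_1\subset Y_2\subset\cdots$.
By Kiehl's Theorem B \cite{Kie}, every coherent sheaf $\cF$ on $Y$ has vanishing higher cohomology.
Hence vector bundles are projective objects in the category of coherent sheaves.

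The space $\Gamma(Y,\cF)$ is a Fr\'echet space.
For a rigid point $y$, the evaluation map to the fiber $\cF(y)$ is continuous, and it is surjective by Theorem B.
Baire's theorem now gives the following.

\begin{lemma}\label{lem:baire}
Let $(y_i)$ be countably many rigid points with $\cF(y_i)\neq0$, and let $c_i\in\cF(y_i)$.
There is a global section $s$ of $\cF$ with $s(y_i)\neq c_i$ for all $i$.
\end{lemma}
\begin{proof}
Each equation $s(y_i)=c_i$ defines a proper closed affine subspace of $\Gamma(Y,\cF)$, which is nowhere dense.
\end{proof}

\begin{lemma}\label{lem:generation}
If the fibers of $\cF$ at rigid points have bounded dimension, then $\cF$ is generated by finitely many global sections.
In particular, every vector bundle on $Y$ is a direct summand of a trivial bundle.
\end{lemma}
\begin{proof}
Let $r$ be the maximal dimension of a fiber; we may assume $r>0$.
The locus $Z$ where the fiber has dimension $r$ is a closed analytic subset.
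For every $m$, choose a rigid point on each irreducible component of $Z\cap Y_m$.
By Lemma \ref{lem:baire}, some section $s$ is nonzero at all these points.
For the quotient $\cF/\cO s$, the locus where the fiber has dimension $r$ is then empty or of dimension less than $\dim Z$.
By induction on $(r,\dim Z)$, this quotient is generated by finitely many sections.
They lift to $\cF$ by Theorem B.
\end{proof}

\begin{construction}\label{const:class}
Call a coherent sheaf $\cF$ \emph{bounded} if the dimensions of the spaces $\Tor_j^{\cO_{Y,y}}(\cF_y,\kappa(y))$ are bounded independently of the rigid point $y$.
By Lemma \ref{lem:generation}, a bounded sheaf is a quotient of a trivial bundle, and the kernel is again bounded.
Since the local rings at rigid points are regular of dimension $n$, we obtain a resolution
\[0\to F_n\to\dots\to F_0\to\cF\to0\]
by vector bundles.
Put $[\cF]\coloneqq\sum(-1)^j[F_j]\in K_0(Y)$.
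As vector bundles are projective, this class does not depend on the resolution and is additive in short exact sequences of bounded sheaves.
\end{construction}

\begin{lemma}\label{lem:cancellation}
Let $W$ be a vector bundle on $Y$ of rank $r\ge n+1$.
If $[W]=r$ in $K_0(Y)$, then $W$ is trivial.
\end{lemma}
\begin{proof}
Short exact sequences of bundles split, so $W\oplus G\simeq\cO^r\oplus G$ for some bundle $G$.
By Lemma \ref{lem:generation}, we can take $G$ trivial.
Removing one summand at a time, we may assume $W\oplus\cO\simeq\cO^{r+1}$.
Then $W$ is the cokernel of a column $(f_0,\dots,f_r)$ of functions without common zeros.

For $j=1,\dots,n+1$, we choose $f_j'=f_j+g_jf_0$ with the following property: for each $m$, every irreducible component of $\{f'_1=\dots=f'_j=0\}\cap Y_m$ that is not contained in $\{f_0=0\}$ has dimension at most $n-j$.
Given $f'_1,\dots,f'_{j-1}$, pick a rigid point with $f_0\neq0$ on each of the countably many components at stage $j-1$.
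By Lemma \ref{lem:baire}, we can choose $g_j$ so that $f'_j$ vanishes at none of them.
This gives the property at stage $j$.

The common zeros of $f'_1,\dots,f'_{n+1}$ now lie in $\{f_0=0\}$, where $f'_j=f_j$.
Hence the functions $f'_1,\dots,f'_{n+1},f_{n+2},\dots,f_r$ have no common zero.
By Theorem B, they generate the unit ideal of $\cO(Y)$.
Elementary operations therefore transform the column into $(1,0,\dots,0)$, and its cokernel is trivial.
\end{proof}

\section{The Steinberg curve}\label{sec:steinberg}

In this section, we prove Theorem \ref{thm:injectivity}.
We find a closed analytic curve in $U_q^\an$ on whose normalization $P_a$ is a principal divisor.
We keep the notation of Construction \ref{const:surface}, and write $U=U_q$ and $X=E\times E$.

\begin{construction}
Consider the analytic map
\[\widetilde\nu\colon(\bbP^1\setminus\{0,1,\infty\})^\an\longrightarrow X^\an,\qquad x\longmapsto\big(\pi(x),\pi(1-x)\big).\]
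Let $C\coloneqq\widetilde\nu^{-1}(U^\an)$, an open subset of $(\bbA^1)^\an$, and let $\nu\colon C\to U^\an$ be the restriction.
\end{construction}

\begin{proposition}\label{prop:finite}
The map $\nu$ is finite and unramified.
Each geometric fiber has at most three points.
\end{proposition}
\begin{proof}
The three maps $u$, $v$ and $w\coloneqq v-u-\pi(-1)$ send $U$ to $E\setminus0$.
Their compositions with $\widetilde\nu$ are
\[\pi(x),\qquad\pi(1-x),\qquad\pi(1-x^{-1}).\]
These extend continuously to $x=1$, $x=0$ and $x=\infty$ respectively, with value $0\in E$.

Let $T\subset U^\an$ be compact.
The sets $u(T)$, $v(T)$, $w(T)$ avoid a neighborhood of $0$ in $E^\an$.
So $\widetilde\nu^{-1}(T)$ avoids a neighborhood of $\{0,1,\infty\}$.
It is therefore closed in $(\bbP^1)^\an$, hence compact.
Since $C$ is separated and has no boundary, $\nu$ is proper.
As $u\circ\nu=\pi|_C$ is a local isomorphism, $\nu$ is unramified and has discrete, hence finite, fibers.
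A proper map with finite fibers is finite \cite[Corollary 3.3.8]{Ber}.

By the ultrametric inequality, at least one of the three quantities $x$, $1-x$, $1-x^{-1}$ has absolute value $1$.
Each of them determines $x$, and each is constant modulo $q^\bbZ$ on a geometric fiber.
A coset of $q^\bbZ$ contains at most one element of absolute value $1$.
So a geometric fiber has at most three points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:injectivity}(1)]
By Proposition \ref{prop:finite}, $\cM\coloneqq\nu_*\cO_C$ is coherent, with fibers of dimension at most three.
Its nonzero stalks at rigid points are torsion modules of depth one over regular local rings of dimension two.
Thus $\Tor_2$ vanishes, and $\Tor_1$ has the same dimension as $\Tor_0$.
So $\cM$ is bounded.

The function $x-a$ on $C$ has a single zero, which is simple and maps to $P_a$.
Pushing forward by $\nu$, we get an exact sequence
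\[0\longrightarrow\cM\xrightarrow{\ x-a\ }\cM\longrightarrow\cO_{P_a}\longrightarrow0.\]
Hence $[\cO_{P_a}]=0$ in $K_0(U^\an)$.

Put $d_i\coloneqq[\cO_{D_i}]\in K_0(U)$.
We have $[\cO(-D_i)]=1-d_i$.
Since $D_i$ has trivial normal bundle, we also have $[\cO(D_i)]=1+d_i$.
The curves $D_1$ and $D_2$ meet transversally, at $P_a$ only.
Therefore
\[[V_a]=(1+d_1)+(1+d_2)+(1-d_1)(1-d_2)=3+[\cO_{P_a}].\]
Analytification is exact, so $[V_a^\an]=3$ in $K_0(U^\an)$.
By Lemma \ref{lem:cancellation}, $V_a^\an$ is trivial.
\end{proof}

Choose a countable subfield $k_0\subset K$ over which $E$ and the point $\pi(-1)$ are defined.
Let $U_0\subset X_0$ be the resulting models of $U\subset X$.

\begin{lemma}\label{lem:generic}
For all but countably many $a$, the point $P_a$ lies over the generic point of $X_0$.
\end{lemma}
\begin{proof}
There are countably many curves $\Gamma\subset X_0$.
The source of $\widetilde\nu$ is a smooth connected curve covered by countably many affinoids.
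So the preimage of $\Gamma_K^\an$ is either countable or everything.

Suppose it is everything.
For $x\in K^\times$ and $i\gg0$, the points $\widetilde\nu(q^ix)=(\pi(x),\pi(1-q^ix))$ are distinct.
So $\Gamma_K$ contains $\{\pi(x)\}\times E$.
This holds for infinitely many points $\pi(x)$, which is impossible for a curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:injectivity}(2)]
We have $c_2(V_a)=D_1D_2-(D_1+D_2)^2=-[P_a]$.
Take $a$ as in Lemma \ref{lem:generic}, so that $P_a$ embeds $F\coloneqq k_0(X_0)$ in $K$.
Suppose that $[P_a]$ is torsion.
We follow \cite[Appendix to Lecture 1]{Blo}.

The kernel of $\CH^2(U_{0,F})\to\CH^2(U)$ is torsion, as for any field extension.
So the generic point of $X_0$ gives a torsion class in $\CH^2(U_{0,F})$.
Spreading out and using the localization sequence, we obtain a relation
\[m\Delta=\Gamma_1+\Gamma_2\in\CH^2(X_0\times X_0),\qquad m>0.\]
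Here $\Delta$ is the diagonal, $\Gamma_1$ is supported on $B\times X_0$ and $\Gamma_2$ on $X_0\times B$, for some possibly reducible curve $B\subset X_0$.

Let $\ell$ be a prime invertible in $k_0$.
Let $H\coloneqq H^2(X_{0,\bar k_0},\bbQ_\ell(1))$, and let $H_{\mathrm{alg}}\subset H$ be the span of the divisor classes.
The intersection form is non-degenerate on $H_{\mathrm{alg}}$.
Let correspondences act from the first factor to the second.
A class $\alpha\in H_{\mathrm{alg}}^\perp$ restricts to zero on every curve, so $\Gamma_{1*}\alpha=0$.
On the other hand, $\Gamma_{2*}\alpha\in H_{\mathrm{alg}}$.
Thus $m\alpha\in H_{\mathrm{alg}}$, and $\alpha=0$.
So $H=H_{\mathrm{alg}}$.

But $\dim H=6$, while $\dim H_{\mathrm{alg}}=2+\operatorname{rank}\operatorname{End}(E_{\bar k_0})\le4$.
Indeed, $\abs{j(E)}>1$, so $E$ is not a supersingular curve in positive characteristic.
This is a contradiction.
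\end{proof}

\section{Abel's theorem on affinoid curves}\label{sec:abel}

In this section, we define the invariant $\rho$ and show that it is small on principal divisors of affinoid curves; see Proposition \ref{prop:abel}.
We follow the setting of Theorem \ref{thm:surjectivity}.

\begin{notation}\label{nota:hahn}
Let $L\coloneqq\bbC\llp t^\bbR\rrp$.
It is complete and algebraically closed, with $\abs{L^\times}=\bbR_{>0}$.
Every nonzero rational number has absolute value $1$.

Choose a smooth projective compactification $U\subset X$ whose boundary $D$ is a simple normal crossing divisor, and a nonzero $\omega\in H^0(X,\Omega^n_X)$.
Choose a closed embedding $(x_1,\dots,x_N)\colon U\to\bbA^N$.
For $P\in U(L)$, put $\norm P\coloneqq\max_j\abs{x_j(P)}$.
For $R>0$, let $U_R\subset U_L^\an$ be the affinoid where all $\abs{x_j}\le R$, and let $A_R$ be its algebra.

A Hahn series has countable support.
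So there is a countable algebraically closed field $k_0\subset\bbC$ such that $X_L$, $D_L$, $\omega$ and the $x_j$ are defined over $L_0\coloneqq k_0\llp t^\bbR\rrp$.
Let $U_0\subset X_0$ be the models over $L_0$.
Each $\delta\in\Der(\bbC/k_0)$ acts on $L$ coefficient by coefficient.
This gives an $L_0$-derivation of $L$ satisfying
\begin{equation}\label{eq:bounded}
\abs{\delta c}\le\abs c\quad\text{for all }c\in L.
\end{equation}
\end{notation}

\begin{definition}
For $P\in X_0(L)$ and an $L_0$-derivation $\delta$ of $L$, let $\delta P\in T_PX_L$ be the tangent vector $f\mapsto\delta(f(P))$, where $f$ runs over local functions on $X_0$.
Put
\[\rho(P)(\delta_1,\dots,\delta_n)\coloneqq\omega(\delta_1P,\dots,\delta_nP)\in L.\]
We extend $\rho$ linearly to zero-cycles with rational coefficients.
\end{definition}

For the rest of this section, fix $\delta_1,\dots,\delta_n\in\Der(\bbC/k_0)$ and omit them from the notation.
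The next lemma is an elementary instance of the bounds given by Temkin's K\"ahler seminorm \cite{Tem}.

\begin{lemma}\label{lem:decay}
The quantity $\epsilon(R)\coloneqq\sup\{\abs{\rho(P)} \mid P\in U(L),\ \norm P\ge R\}$ tends to $0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Cover $X_0$ by finitely many affine open sets $W$, each with \'etale coordinates $y_1,\dots,y_n$ such that the boundary is given by $h\coloneqq y_1\cdots y_r$, for some $r\ge0$.
Since $X_L^\an$ is compact, $X(L)$ is a finite union of sets each of which is bounded in some $W(L)$.
It suffices to work on one such set, where every function in $\cO(W)$ is bounded.

Write $\omega=g\,dy_1\wedge\dots\wedge dy_n$ with $g\in\cO(W)$.
By \eqref{eq:bounded},
\[\abs{\rho(P)}=\abs{g(P)}\cdot\big|\det\big(\delta_i(y_j(P))\big)\big|\le\abs{g(P)}\prod_j\abs{y_j(P)}\le c_1\abs{h(P)}\]
for a constant $c_1$.
For some $m\ge 1$, all the functions $h^mx_j$ lie in $\cO(W)$.
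So $\abs{h(P)}^m\norm P\le c_2$ for a constant $c_2$.
The two inequalities give the lemma.
\end{proof}

Let $\bbD$ be the closed unit disk over $L$, with algebra $T\coloneqq L\langle z\rangle$.

\begin{lemma}\label{lem:trace}
Let $C$ be a smooth affinoid curve over $L$, $\varphi\colon C\to U_L^\an$ a morphism, and $F\colon C\to\bbD$ a finite morphism.
Then
\[\abs{\rho(\varphi_*\dv F)}\le\sup\big\{\abs{\rho(\varphi(p))}\ \big|\ p\in C(L),\ \abs{F(p)}=1\big\}.\]
\end{lemma}
\begin{proof}
We may assume that $C$ is connected, with algebra $B$.
By \eqref{eq:bounded}, each $\delta_i$ acts on $T$ through the coefficients, with $\delta_iz=0$.
It extends uniquely to the finite extension $\Frac B$ of $\Frac T$.
The map $\varphi$ gives a point $\varphi_\eta\in U_0(\Frac B)$.
Put
\[\theta\coloneqq\omega(\delta_1\varphi_\eta,\dots,\delta_n\varphi_\eta)\in\Frac B,\qquad\Theta\coloneqq\Tr(\theta)\in\Frac T.\]

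We compute $\Theta$ near a point $\lambda\in\bbD(L)$.
Let $p\in F^{-1}(\lambda)$ have ramification index $e$.
The completed local ring at $p$ is $L[\![u]\!]$, with $u^e=z-\lambda$, and $\varphi$ gives a point $\varphi_p\in U_0(L[\![u]\!])$.
Let $\delta_i^\circ$ be the derivation of $L[\![u]\!]$ that applies $\delta_i$ to the coefficients.
The derivation $\delta_i$ of $T$ is $(z-\lambda)$-adically continuous, and sends $z-\lambda$ to $-\delta_i\lambda$.
So its extension to $L\llp u\rrp$ is
\[\delta_i=\delta_i^\circ-\frac{\delta_i\lambda}{e\,u^{e-1}}\,\partial_u.\]
Since $\omega$ is alternating, terms involving $\partial_u$ twice vanish.
Hence
\begin{equation}\label{eq:theta}
\theta=\omega(\delta_1^\circ\varphi_p,\dots,\delta_n^\circ\varphi_p)+u^{1-e}h,\qquad h\in L[\![u]\!],
\end{equation}
and $h=0$ if all $\delta_i\lambda$ vanish.
The first term lies in $L[\![u]\!]$ and has constant coefficient $\rho(\varphi(p))$.

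The trace from $L\llp u\rrp$ to $L\llp u^e\rrp$ sends $u^j$ to $eu^j$ if $e$ divides $j$, and to $0$ otherwise.
So the trace of \eqref{eq:theta} has no pole.
Summing over $p$, we see that $\Theta$ has no pole at $\lambda$.
As $\lambda$ is arbitrary, $\Theta\in T$.
For $\lambda\in\bbZ$ we have $\delta_i\lambda=0$, and therefore
\[\Theta(\lambda)=\rho\big(\varphi_*\dv(F-\lambda)\big).\]

The integers have distinct images in the residue field.
So $\abs{\Theta(\lambda)}$ equals the Gauss norm of $\Theta$ for some nonzero integer $\lambda$.
For this $\lambda$ we have $\abs{\Theta(0)}\le\abs{\Theta(\lambda)}$ and $\abs\lambda=1$, which proves the lemma.
\end{proof}

An arbitrary function on an affinoid curve does not define a finite map to a disk.
We correct it by a high power of a function that does.
We use two facts about a homomorphism $A\to B$ of affinoid algebras.
If it is finite, then each power-bounded element of $B$ is integral over the power-bounded elements of $A$.
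It is finite if and only if its reduction $\widetilde A\to\widetilde B$ is finite.
Both are contained in \cite[6.3.5, Theorem 1]{BGR}.

\begin{proposition}\label{prop:abel}
If a zero-cycle $Z$ on $\Spec A_R$ is zero in $\CH_0(\Spec A_R)_\bbQ$, then
\[\abs{\rho(Z)}\le\epsilon(R/2).\]
\end{proposition}
\begin{proof}
Nonzero rational numbers have absolute value $1$.
So by the ultrametric inequality, it suffices to treat $Z=\varphi_*\dv f$.
Here $\varphi\colon C\to U_R$ is the normalization of an integral closed curve, and $f\in\cO(C)$ is nonzero.

First we construct a finite map $G\colon C\to\bbD$ such that
\begin{equation}\label{eq:G}
\norm{\varphi(p)}\ge R\,\abs{G(p)}\quad\text{for all }p\in C(L).
\end{equation}
Choose $\tau\in L$ with $\abs\tau=R$, and put $w_j\coloneqq x_j/\tau$.
Then $\cO(C)$ is finite over $L\langle w_1,\dots,w_N\rangle$.
By Noether normalization, there is a finite map $g\colon C\to\bbD$.
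It satisfies an equation
\[g^m+b_1(w)g^{m-1}+\dots+b_m(w)=0,\]
where the $b_i$ have Gauss norm at most $1$.
Put $G\coloneqq g^m+b_1(0)g^{m-1}+\dots+b_m(0)$.
This is the composition of $g$ with a finite map $\bbD\to\bbD$, so it is finite.
Subtracting the equation, we get $G=\sum_i(b_i(0)-b_i(w))g^{m-i}$.
Hence $\abs{G(p)}\le\max_j\abs{w_j(p)}$, which is \eqref{eq:G}.

Choose $\sigma\in L$ with $s\coloneqq\abs\sigma\in(1/2,1]$ such that $f$ has no zero on $\{\abs G=s\}$.
Put $C_s\coloneqq\{\abs G\le s\}$ and $G'\coloneqq G/\sigma$.
Then $G'\colon C_s\to\bbD$ is finite.
By Lemma \ref{lem:trace} and \eqref{eq:G},
\begin{equation}\label{eq:first}
\abs{\rho(\varphi_*\dv G')}\le\epsilon(R/2).
\end{equation}

There are constants $\mu,M>0$ such that $\abs f\ge\mu$ on the affinoid $\{\abs{G'}=1\}$, and $\abs f\le M$ on $C$.
Choose an integer $d>0$ and $\alpha\in L$ with
\[M(2s)^{-d}<\abs\alpha<\mu.\]
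Put $F\coloneqq f\,(G')^d/\alpha$ and $C'\coloneqq\{p\in C_s\mid\abs{F(p)}\le1\}$.
By these choices,
\begin{equation}\label{eq:F}
\abs F>1\ \text{ on }\{\abs{G'}=1\},\qquad\abs F<1\ \text{ on }\{\abs G\le1/2\}.
\end{equation}

The map $(G',F)\colon C'\to\bbD^2$ is finite, because $\cO(C')$ is a quotient of $\cO(C_s)\langle z\rangle$.
So the reduction of $\cO(C')$ is finite over $\bbC[\widetilde{G'},\widetilde F]$.
By the first inequality in \eqref{eq:F} and the maximum principle, $G'$ has supremum norm less than $1$ on $C'$.
Thus $\widetilde{G'}=0$, and $F\colon C'\to\bbD$ is finite.

By the second inequality in \eqref{eq:F} and by \eqref{eq:G}, the points of $C'$ with $\abs{F(p)}=1$ satisfy $\norm{\varphi(p)}\ge R/2$.
The divisor of $F$ on $C'$ is $\dv(f|_{C_s})+d\cdot\dv G'$.
So Lemma \ref{lem:trace} and \eqref{eq:first} give
\[\abs{\rho(\varphi_*\dv(f|_{C_s}))}\le\epsilon(R/2).\]
Finally, each zero $p$ of $f$ outside $C_s$ has $\norm{\varphi(p)}\ge R/2$, by \eqref{eq:G}.
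It contributes a term of absolute value at most $\epsilon(R/2)$.
\end{proof}

\section{Non-algebraic vector bundles}\label{sec:nonalgebraic}

In this section, we prove Theorem \ref{thm:surjectivity}.
We take a sequence of points converging to the boundary, with independent transcendental coefficients, so that derivations can move the points one at a time.

\begin{construction}\label{const:points}
Choose a finite extension $K'\subset L$ of $K$ and a smooth point $y\in D(K')$ of the boundary.
Let $y_1,\dots,y_n$ be algebraic local coordinates on $X_{K'}$ centered at $y$, with $D=\{y_1=0\}$ near $y$.
Let $\beta_1,\dots,\beta_e$ be a basis of $K'$ over $K$.
Below, $\sigma$ runs over the $K$-embeddings of $K'$ into $L$.
We choose the field $k_0$ of Notation \ref{nota:hahn} so large that all conjugates of $y$, of the $y_j$ and of the $\beta_l$ are defined over $L_0$.

As $k_0$ is countable, there are numbers $a_{ijl}\in\bbC$, for $i\ge1$, $1\le j\le n$ and $1\le l\le e$, that are algebraically independent over $k_0$.
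By the implicit function theorem, for all sufficiently large $i$ there is a point $P_i\in U(K')$ near $y$ with
\[y_j(P_i)=t^i\sum_la_{ijl}\,\beta_l,\]
and $P_i\to y$.
Let $I$ be the set of these indices $i$.
Since $y\notin U$, we have $\norm{P_i}\to\infty$.
So the $P_i$ define a closed discrete set of rigid points of $U^\an$.
After base change to $L$, the $i$-th rigid point becomes the cycle $Z_i\coloneqq\sum_\sigma P_i^\sigma$.

For $S\subset I$, the direct sum of the skyscraper sheaves $\cO_{P_i}$, $i\in S$, is a bounded coherent sheaf on $U^\an$.
Let $\xi_S\in K_0(U^\an)$ be its class, as in Construction \ref{const:class}.
\end{construction}

The next lemma shows in particular that the points $P_i^\sigma$ are all distinct.

\begin{lemma}\label{lem:dual}
There are $L$-linear combinations $\delta_{ij}$ of elements of $\Der(\bbC/k_0)$, for $i\in I$ and $1\le j\le n$, such that
\begin{enumerate}
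\item $\delta_{ij}P_{i'}^\sigma=0$ unless $i'=i$ and $\sigma$ is the inclusion;
\item $\rho(P_i)(\delta_{i1},\dots,\delta_{in})\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\partial_{ijl}\in\Der(\bbC/k_0)$ be dual to the $a_{ijl}$.
The matrix $(\sigma\beta_l)$ is invertible.
So there are $\gamma_l\in L$ such that $\sum_l\gamma_l\,\sigma\beta_l$ equals $1$ when $\sigma$ is the inclusion, and $0$ otherwise.
Put $\delta_{ij}\coloneqq t^{-i}\sum_l\gamma_l\partial_{ijl}$.

In the conjugate coordinates, which are defined over $L_0$, the point $P_i^\sigma$ is given by the numbers $t^i\sum_la_{ijl}\,\sigma\beta_l$.
This proves (1), and shows that $\delta_{ij}P_i=\partial/\partial y_j$.
In particular, $y_1(P_i),\dots,y_n(P_i)$ are algebraically independent over $L_0$.
So $P_i$ lies over the generic point of $X_0$, where $\omega$ does not vanish.
This proves (2).
\end{proof}

We use the following form of the Riemann--Roch theorem \cite[Th\'eor\`eme 4]{Sou}.
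Let $Y$ be a regular noetherian affine scheme of dimension $n$, all of whose closed points have codimension $n$.
The Adams operations decompose $K_0(Y)_\bbQ$ into eigenspaces $K_0(Y)^{(p)}$, $0\le p\le n$, compatibly with pullback.
The map $P\mapsto[\cO_P]$ is an isomorphism
\begin{equation}\label{eq:RR}
\CH^n(Y)_\bbQ\xrightarrow{\ \sim\ }K_0(Y)^{(n)}.
\end{equation}
This applies to $U_L$ and to $\Spec A_R$, and in both cases $\CH^n=\CH_0$.

\begin{proposition}\label{prop:nonalgebraic}
Let $\xi=\sum_Sc_S\,\xi_S$ be a finite combination with rational coefficients, and put $m_i\coloneqq\sum_{S\ni i}c_S$.
If $\xi$ lies in the image of $K_0(U)_\bbQ$, then $m_i=0$ for all but finitely many $i$.
\end{proposition}
\begin{proof}
Let $\xi$ be the image of $\eta\in K_0(U)_\bbQ$.
By \eqref{eq:RR}, the component of $\eta_L$ of weight $n$ is the class of a finite zero-cycle $Z=\sum_\nu c_\nu Q_\nu$ on $U_L$, with rational coefficients.

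Take $R$ so large that $U_R$ contains all the $Q_\nu$.
Extension of the ground field and restriction to an affinoid domain are exact on coherent sheaves.
So the image of $\xi$ in $K_0(A_R)_\bbQ$ is the class of $\sum_{\norm{P_i}\le R}m_iZ_i$.
It is also the image of $\eta_L$.
Comparing components of weight $n$ and using \eqref{eq:RR}, we get
\[Z-\sum_{\norm{P_i}\le R}m_iZ_i=0\quad\text{in }\CH_0(\Spec A_R)_\bbQ.\]
Apply Proposition \ref{prop:abel} and let $R\to\infty$.
By Lemma \ref{lem:decay}, we obtain
\begin{equation}\label{eq:sum}
\rho(Z)=\sum_{i\in I}m_i\,\rho(Z_i),
\end{equation}
with a convergent right hand side, on every $n$-tuple of elements of $\Der(\bbC/k_0)$.
By multilinearity, \eqref{eq:sum} also holds on tuples of their $L$-linear combinations.

Suppose that $m_i\neq0$ for infinitely many $i$.
The space $\bigoplus_\nu T_{Q_\nu}X_L$ has finite dimension.
So there is a nontrivial finite combination $\delta=\sum_i\lambda_i\delta_{i1}$, with $\lambda_i\in L$ and involving only indices with $m_i\neq0$, such that $\delta Q_\nu=0$ for all $\nu$.
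Choose $i$ with $\lambda_i\neq0$, and evaluate \eqref{eq:sum} at $(\delta,\delta_{i2},\dots,\delta_{in})$.

The left hand side is zero.
Since $n\ge2$, the tuple contains $\delta_{i2}$.
So by Lemma \ref{lem:dual}(1), only the point $P_i$ contributes to the right hand side, which equals
\[m_i\,\lambda_i\,\rho(P_i)(\delta_{i1},\dots,\delta_{in}).\]
This is nonzero by Lemma \ref{lem:dual}(2), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surjectivity}]
Choose an uncountable family of infinite subsets $S\subset I$ with pairwise finite intersections.
For any nontrivial combination of the corresponding classes $\xi_S$, infinitely many $m_i$ are nonzero.
By Proposition \ref{prop:nonalgebraic}, these classes are linearly independent in the cokernel of $K_0(U)_\bbQ\to K_0(U^\an)_\bbQ$.
Since $K_0(U^\an)$ is generated by vector bundles, the class of some bundle is not algebraic.
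This proves (1).

Now let $n=2$, and let $J$ be the ideal sheaf of $\{P_i\}_{i\in I}$ in $U^\an$.
We apply Serre's construction.
The sheaf $\mathcal Ext^1(J,\cO)$ is supported at the points $P_i$, and has length one at each.
By Theorem B,
\[\Ext^1(J,\cO)=\Gamma\big(U^\an,\mathcal Ext^1(J,\cO)\big).\]
Choose an element that is nonzero at every $P_i$.
It defines an extension
\[0\longrightarrow\cO\longrightarrow W\longrightarrow J\longrightarrow0.\]
Near each $P_i$, this extension is isomorphic to the Koszul resolution of the maximal ideal.
So $W$ is a vector bundle of rank two.
Its determinant is trivial, because the section $\cO\to W$ gives an isomorphism $\bigwedge^2W\simeq\cO$ away from the $P_i$, and the Koszul description extends it across them.
Finally $[W]=2-\xi_I$, which is not in the image of $K_0(U)_\bbQ$ by Proposition \ref{prop:nonalgebraic}.
This proves (2).
\end{proof}

\end{document}
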